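\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Ramsey multiplicity of 3-chromatic graphs with pendant edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey multiplicity constant $c(H)$ is the asymptotic minimum proportion of monochromatic copies of $H$ in a red/blue edge-coloring of a large complete graph. Fox and Wigderson determined $c(H)$ when $H$ is obtained by adding many pendant edges to a graph with a critical edge and chromatic number at least four. We study chromatic number three, where their answer fails. If $t$ pendant edges are attached to one vertex, we show that $c(H)$ has order $2^{-t}\sqrt{\ln t/t}$. For the triangle and all large $t$, we find the exact value and all optimal colorings, and obtain
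$$c(H)=\left(\frac{1+\sqrt2}{4}+o(1)\right)2^{-t}\sqrt{\frac{\ln t}{t}}.$$
The distribution of the pendant edges matters: if they are spread equally over the triangle, then $c(H)=2^{-t}t^{-1+o(1)}$.
\end{abstract}

\section{Introduction}

Let $H$ be a graph with $v(H)$ vertices and $e(H)$ edges. Its Ramsey multiplicity constant $c(H)$ is the limit, as $n\to\infty$, of the smallest proportion of labeled copies of $H$ that are monochromatic in a red/blue edge-coloring of $K_n$. A random coloring gives $c(H)\le 2^{1-e(H)}$, and $H$ is called common if equality holds. Goodman \cite{Goodman} proved that the triangle is common. Erd\H{o}s \cite{Erdos} conjectured the same for all cliques, and Burr and Rosta \cite{BR} for all graphs. Thomason \cite{Thomason} disproved the first conjecture, and Sidorenko \cite{Sidorenko} showed that a triangle with one pendant edge is already uncommon. Pendant edges turn out to be a general obstruction.

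\begin{theorem}[Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason \cite{JST}]\label{thm:JST}
Every graph obtained from a fixed non-bipartite graph by adding sufficiently many pendant edges is uncommon.
\end{theorem}

Finding $c(H)$ for an uncommon graph is much harder. In the Tur\'an coloring, the vertices are split into $k-1$ equal parts, the edges inside the parts are blue, and all other edges are red. Fox \cite{Fox} used it to show that $c(H)$ can be far below the random bound. Call an edge critical if deleting it lowers the chromatic number. The first exact values for uncommon graphs were the following.

\begin{theorem}[Fox and Wigderson \cite{FW}]\label{thm:FW}
Let $F$ be a connected graph with a critical edge and chromatic number $k\ge4$. If $H$ is obtained from $F$ by adding sufficiently many pendant edges, then $c(H)=(k-1)^{1-v(H)}$, and the Tur\'an coloring is the unique optimal coloring.
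\end{theorem}

Their two basic examples have $F=K_k$. In a \emph{pineapple} all pendant edges share one vertex, and in a \emph{starburst} they are spread equally. Fox and Wigderson point out that, by Theorem~\ref{thm:JST}, the Tur\'an coloring is not optimal for $k=3$. The off-diagonal extension of Hyde, Lee and Noel \cite{HLN} also excludes the case of two 3-chromatic graphs. This leaves the following problem.

\begin{problem}\label{prob}
What replaces Theorem~\ref{thm:FW} when $k=3$? In particular, what are the Ramsey multiplicity constants of the pineapples and starbursts built on a triangle?
\end{problem}

Lee and Noel \cite{LN} give bounds for a triangle with one pendant edge. For $t$ pendant edges, we know of no earlier determination even of the order of magnitude.

The case $k=3$ is special because the red and blue degrees of the Tur\'an coloring are then equal. Suppose we add a few red edges inside the parts and raise every red degree by a factor $1+q/t$. The number of blue copies of $H$ drops by about $e^{q}$, while the new red copies contribute a term of order $(q/t)e^q$. The two terms balance at $q\approx\frac12\ln t$. We show that this is the right order when the pendant edges share one vertex. When they are spread out, one can do better by placing the extra red edges on vertices of low red degree.

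Our main results are as follows.

\begin{theorem}\label{thm:order}
Let $F$ be a fixed 3-chromatic graph with a critical edge, and let $F_t$ be obtained by attaching $t$ pendant edges to one vertex of $F$. Then
$$c(F_t)=\Theta\left(2^{-t}\sqrt{\frac{\ln t}{t}}\right).$$
\end{theorem}

Let $L_t$ be the triangle with $t$ pendant edges at one vertex. For $0\le\alpha\le1$, $\beta=1-\alpha$ and $0\le b\le\beta/2$, put
$$f_t(\alpha,b)=\alpha\beta b\bigl(\beta^t+2(\alpha+b)^t\bigr)+\alpha^{t+3}+\beta(\beta^2-3\beta b+3b^2)(\beta-b)^t.$$

\begin{theorem}\label{thm:exact}
For sufficiently large $t$,
$$c(L_t)=\min_{\alpha,b}f_t(\alpha,b)=\left(\frac{1+\sqrt2}{4}+o(1)\right)2^{-t}\sqrt{\frac{\ln t}{t}}.$$
Up to exchanging the colors, the optimal limit colorings are exactly the following, where $(\alpha,b)$ minimizes $f_t$: the red graph is a complete bipartite graph with parts of relative sizes $\alpha$ and $\beta$, together with a regular triangle-free graph of relative degree $b$ inside the second part.
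\end{theorem}

\begin{theorem}\label{thm:spread}
Let $H$ be a triangle with $t_1\ge t_2\ge t_3\ge0$ pendant edges at its three vertices. Put $t=t_1+t_2+t_3$ and $\gamma=\frac12(1+t_3/t_1)$. There is an absolute constant $C$ such that, for sufficiently large $t$,
$$\frac1C\cdot\frac{\ln t}{t}\le 2^tc(H)\le C(\ln t)^2\left(\frac{\ln t}{t}\right)^{\gamma}.$$
If $t_3\le\frac35t_1$, then also $2^tc(H)\ge C^{-1}(\ln t/t)^\gamma$.
\end{theorem}

Thus Problem~\ref{prob} is solved exactly for large pineapples, and up to a factor $O((\ln t)^2)$ for starbursts. We do not solve it for every distribution of the pendant edges; Section~\ref{sec:remarks} describes what remains.

Several ingredients come from earlier work. Exploiting pendant edges by unbalancing the degrees goes back to \cite{Sidorenko,JST}. Huang, Yang and Chen \cite{HYC} used a sparse random perturbation of a split coloring, with the same kind of balance between the colors, for threshold Ramsey multiplicity. The graphs in Theorem~\ref{thm:exact} have the shape of Lo's extremal graphs for triangles under a minimum degree condition \cite{Lo}. Our first-order conditions follow the variational method of Razborov \cite{Razborov}; see also \cite[Lemma 2.1]{FW}.

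Theorems~\ref{thm:order}, \ref{thm:exact} and \ref{thm:spread} are proved in Sections~\ref{sec:order}, \ref{sec:exact} and \ref{sec:spread}. Each section gives a coloring, counts monochromatic copies in an arbitrary or optimal coloring, and compares the result with the Tur\'an value.

\section{Proof of Theorem \ref{thm:order}}\label{sec:order}

\subsection{The uniformly perturbed coloring}

We first fix notation for the whole paper. A (limit) coloring is a symmetric measurable function $W:[0,1]^2\to[0,1]$, the density of red. The density of blue is $\bar W=1-W$, and a bar over a quantity denotes the same quantity for $\bar W$. Write $W_x=W(x,\cdot)$, $\ip{f}{Wg}=\iint f(x)W(x,y)g(y)$, and $\|f\|=\int|f|$. Put
$$\eps=\frac{\ln t}{t},\qquad d(x)=\int W_x,\qquad \Delta(x)=\ip{W_x}{WW_x},\qquad r=(2d)^t,\qquad s=(2-2d)^t.$$
Asymptotic notation refers to $t\to\infty$ and is uniform in the vertices considered. Null sets are ignored, and ``most'' means all but measure $o(1)$.

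Suppose $H$ is obtained from $F$ by attaching $w_vt$ pendant edges at each vertex $v$, where $\sum_v w_v=1$. By the compactness of the space of graphons (see \cite{Lovasz}),
$$2^tc(H)=\min_W M(W),\qquad M=R+\bar R,\qquad R=\int\prod_{uv\in E(F)}W(x_u,x_v)\prod_{v}r(x_v)^{w_v}.$$
We always have $rs\le1$. If $|2d-1|\le1/2$, then $\ln(rs)\ge-2t(2d-1)^2$, and so
\begin{equation}\label{eq:rs}
rs\ge\exp\bigl(-5(\ln r)^2/t\bigr)\quad\text{and}\quad rs\ge\exp\bigl(-5(\ln s)^2/t\bigr).
\end{equation}
Since $r$ increases and $s$ decreases with $d$, this converts bounds on one into bounds on the other. Codegrees satisfy
\begin{equation}\label{eq:codeg}
\int W_xW_y\ge d(x)+d(y)-1.
\end{equation}

For a set $S$ of measure $|S|$, let $e(S)=\ip{\one_S}{W\one_S}$, $\partial(S)=e(S)-|S|^2/2$ and $d_S(x)=\int_SW_x$. Let $\tau(S)$ be the integral of $W(x,y)W(x,z)W(y,z)$ over $S^3$. Integrating the analogue of \eqref{eq:codeg} inside $S$ over the red edges gives Goodman's inequality
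\begin{equation}\label{eq:goodman}
\tau(S)\ge |S|\,\partial(S)+2\int_S\bigl(d_S-|S|/2\bigr)^2.
\end{equation}
As $\partial(S)\le|S|^2/2$, it follows that $\partial(S)\le\tau(S)^{2/3}$. Finally, for every set $S$ with complement $S^c$,
\begin{equation}\label{eq:identity}
\int_S\Bigl(d-\frac12\Bigr)+\int_{S^c}\Bigl(\frac12-d\Bigr)=\partial(S)+\bar\partial(S^c).
\end{equation}
Indeed, $\int_Sd+\int_{S^c}(1-d)=e(S)+\bar e(S^c)+|S||S^c|$.

Now split $[0,1]$ into two halves. Let $W=1$ between the halves and $W=p$ inside them, where $(1+p)^t=\eps^{-1/2}$. Then $p\le\eps$, $r=\eps^{-1/2}$ and $s\le\sqrt\eps$. Since $F$ is not bipartite, every copy of $F$ has an edge inside a half. Hence
\begin{equation}\label{eq:upper}
M\le p\,\eps^{-1/2}+\sqrt\eps\le2\sqrt\eps.
\end{equation}

\subsection{Counting monochromatic copies}

For an arbitrary coloring, let $P=\{d\ge1/2\}$ and $N=P^c$. Exchanging the colors if necessary, we assume from now on that $|P|\ge1/2$. Note that $r\ge1$ on $P$ and $s\ge1$ on $N$.

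\begin{claim}\label{cl:rough}
Suppose that $\tau(P)$ and $\bar\tau(N)$ are $o(1)$.
\begin{enumerate}
\item[(i)] The quantities $\|d-1/2\|$, $\partial(P)$ and $\bar\partial(N)$ are $o(1)$.
\item[(ii)] If also $\int_P\Delta=o(1)$, then there is a partition $[0,1]=A_0\cup B_0$ into sets of measure $1/2+o(1)$ such that $e(A_0)$, $e(B_0)$ and $\ip{\one_{A_0}}{\bar W\one_{B_0}}$ are $o(1)$.
\end{enumerate}
\end{claim}

\begin{proof}
Both $\partial(P)$ and $\bar\partial(N)$ are at most $o(1)$, and by \eqref{eq:identity} their sum is $\|d-1/2\|\ge0$. This proves (i).

For (ii), choose $x\in P$ with $\Delta(x)=o(1)$ and $d(x)=1/2+o(1)$, and put $f=W_x$. Then $\ip f{Wf}=o(1)$. By (i), $\ip f{W1}=1/4+o(1)$ and $\ip1{W1}=1/2+o(1)$. Expanding, we see that $\ip f{\bar W(1-f)}$ and $\ip{1-f}{W(1-f)}$ are $o(1)$. Let $B_0=\{f\ge1/2\}$ and $A_0=B_0^c$. Since $\one_{B_0}\le2f$ and $\one_{A_0}\le2(1-f)$, the three quantities in (ii) are $o(1)$. Hence $2|A_0||B_0|=1/2+o(1)$, which gives the measures.
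\end{proof}

In case (ii), most $x\in A_0$ satisfy $\|W_x-\one_{B_0}\|=o(1)$, and most $x\in B_0$ satisfy $\|W_x-\one_{A_0}\|=o(1)$. We call these vertices \emph{regular}.

Let $o$ be the vertex of $F$ carrying the pendant edges, and let $h=v(F)$. Write $\Phi(x)$ for the density of red copies of $F$ with $o$ at $x$, so that $M=\int(\Phi r+\bar\Phi s)$.

\begin{claim}\label{cl:blue}
If $M\le\sqrt\eps$, then the conclusion of Claim~\ref{cl:rough}(ii) holds, and $\bar\Phi(x)=\Omega(1)$ whenever $d(x)\le0.9$. Moreover, $\int s=O(M)+0.2^t$, and most vertices have $d\ge1/2+(1/4-o(1))\eps$.
\end{claim}

\begin{proof}
The graph $F$ is a subgraph of $K_{h,h,h}$. Three applications of Jensen's inequality give
$$\Bigl(\int_P\Delta\Bigr)^{h^3}\le\int_P\Phi\le M,\qquad \Bigl(\int_N\bar\Delta\Bigr)^{h^3}\le\int_N\bar\Phi\le M.$$
So Claim~\ref{cl:rough} applies. If $d(x)\le0.9$, then $\bar W_x$ has mass at least $0.05$ in $A_0$ or in $B_0$. Placing the other vertices of $F$ there gives $\bar\Phi(x)\ge0.05^{h-1}-o(1)$. The bound on $\int s$ follows. By Markov's inequality, most vertices have $s\le\sqrt\eps\ln t$, which gives the bound on $d$.
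\end{proof}

\begin{claim}\label{cl:order}
Every coloring has $M=\Omega(\sqrt\eps)$.
\end{claim}

\begin{proof}
Suppose that $M=o(\sqrt\eps)$ along a sequence of values of $t$. By Claim~\ref{cl:blue}, most vertices have $s\le\sqrt\eps$, and hence $r\ge\eps^{-1/2}/2$ and $d\ge1/2+\eps/5$. Let $A\subseteq A_0$ and $B\subseteq B_0$ consist of the regular vertices with these properties. The set $Z=\{d\ge0.4\}$ misses measure at most $1.2^{-t}$, since $\int s\le1$.

Integrating \eqref{eq:codeg} over $A\times B$ gives $\int_Zd_Ad_B\ge\eps/11$. On $Z$ we have $d_A+d_B\ge0.39$. By symmetry we may assume that the set $Z'=\{z\in Z:d_B(z)\ge0.19\}$ satisfies $\int_{Z'}d_A\ge\eps/22$.

Let $uv$ be a critical edge of $F$ with $u\ne o$. Then $F-uv$ has a bipartition $X\cup Y$ with $u,v\in X$. Map $u$ to some $z\in Z'$, map $v$ to a red neighbor of $z$ in $A$, and map the rest of $X$ into $A$. These choices have total weight $\Omega(\eps)$. Then map $Y$ into $B$. Since the vertices of $A$ are regular, each vertex of $Y$ contributes a factor at least $d_B(z)-o(1)\ge0.18$. The vertex $o$ lands in $A\cup B$, so $R=\Omega(\eps\cdot\eps^{-1/2})$, a contradiction.
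\end{proof}

\subsection{Asymptotic ratio to the Tur\'an value}

By \eqref{eq:upper} and Claim~\ref{cl:order}, $2^tc(F_t)=\Theta(\sqrt\eps)$, which proves Theorem~\ref{thm:order}. For connected $F$, the Tur\'an coloring gives $2^{1-h-t}$, so the ratio of $c(F_t)$ to this value is $\Theta(\sqrt{\ln t/t})$.

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

\subsection{The one-sided coloring for pineapples}

Here $M=\int(\Delta r+\bar\Delta s)$. Partition $[0,1]$ into sets $A$ and $B$ of measures $\alpha$ and $\beta$, and color as follows:
\begin{itemize}
\item $W=0$ on $A\times A$, and $W=1$ on $A\times B$;
\item inside $B$, we have $\tau(B)=0$ and $d_B(y)=b$ for every $y\in B$.
\end{itemize}
Such colorings exist for $b\le\beta/2$: split $B$ into halves and join them with constant density. The triple $(d,\Delta,\bar\Delta)$ equals $(\beta,\beta b,\alpha^2)$ on $A$, and $(\alpha+b,2\alpha b,\beta^2-3\beta b+3b^2)$ on $B$. Hence $M=2^tf_t(\alpha,b)$.

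Put $\sigma=\eps^{-1/2}$. Choose $\alpha$ and $b$ so that $(2\alpha)^t=1/\sigma$ and $(2\beta-2b)^t=\sqrt2/\sigma$. Then $b=(1/2+o(1))\eps$, and \eqref{eq:rs} gives
\begin{equation}\label{eq:upper2}
\min_WM\le2^tf_t(\alpha,b)=\Bigl(\frac{1+\sqrt2}{4}+o(1)\Bigr)\sqrt\eps.
\end{equation}

\subsection{Counting monochromatic pineapples in an optimal coloring}

Let $W$ minimize $M$. By \eqref{eq:upper2}, Claim~\ref{cl:blue} applies with $\Phi=\Delta$. Define
\begin{align*}
\Gamma(x,y)&=\int W(x,z)W(y,z)\bigl(r(x)+r(y)+r(z)\bigr)\,dz,\\
\psi&=t\bigl(\bar\Delta\,(2-2d)^{t-1}-\Delta\,(2d)^{t-1}\bigr),\\
G(x,y)&=\Gamma(x,y)-\bar\Gamma(x,y)-\psi(x)-\psi(y).
\end{align*}
The derivative of $M$ in a symmetric direction $U$ is $\iint UG$. So, almost everywhere,
\begin{equation}\label{eq:edge}
W(x,y)>0\ \Longrightarrow\ G(x,y)\le0,\qquad W(x,y)<1\ \Longrightarrow\ G(x,y)\ge0.
\end{equation}
We may also replace Lebesgue measure by $(1+\xi g)\,dx$, where $g$ is bounded with mean zero and $\xi$ is small. This gives another coloring. Differentiating at $\xi=0$ shows that
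\begin{equation}\label{eq:vertex}
\int\bigl(W(x,y)\Gamma(x,y)+\bar W(x,y)\bar\Gamma(x,y)-2W(x,y)\psi(y)\bigr)\,dy\quad\text{does not depend on }x.
\end{equation}

\subsubsection{Degrees and triangle counts}

\begin{claim}\label{cl:pointwise}
At every vertex, $r=O(\sigma)$, $s=O(1)$, $\psi=O(\sigma)$ and $r=(1+o(1))\sqrt{\bar\Delta/\Delta}$. In particular, $\Gamma=O(\sigma)$, $\bar\Gamma=O(1)$, $rs=1-o(1)$ and
$$1/2-O(1/t)\le d\le1/2+(1/4+o(1))\eps.$$
\end{claim}

\begin{proof}
We have $\Delta(2d)^{t-1}\le2\Delta r+2^{1-t}$, and similarly in blue, so $\|\psi\|=O(t/\sigma)$. By Markov's inequality and Claim~\ref{cl:blue}, there is a set $Y$ with $|Y|\ge0.9$ on which $s\le1$ and $|\psi|\le C_1t/\sigma$, for an absolute constant $C_1$.

Suppose that $r(x)\ge C\sigma$, where $C$ is a large constant. Then $d(x)>1/2$. Most red neighbors of $x$ have $d\ge1/2+\eps/5$, so \eqref{eq:codeg} gives $\Delta(x)\ge\eps/11$. Hence
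$$-\psi(x)\ge t\Bigl(\frac{\eps r(x)}{22}-\frac2{r(x)}\Bigr)\ge\Bigl(\frac C{22}-\frac2C\Bigr)\frac t\sigma.$$
Choose $y\in Y$ with $W(x,y)>0$. By \eqref{eq:edge}, $-\psi(x)\le\psi(y)+\bar\Gamma(x,y)\le C_1t/\sigma+3$, a contradiction. Thus $r=O(\sigma)$ and $\Gamma=O(\sigma)$.

Suppose next that $s(x)\ge C$. Then $d(x)<1/2$ and $\bar\Delta(x)=\Omega(1)$, so $\psi(x)\ge t$ if $C$ is large. Choose $y\in Y$ with $W(x,y)<1$. Then $\psi(x)\le\Gamma(x,y)-\psi(y)=o(t)$, again a contradiction. Thus $s=O(1)$, and the bounds on $\bar\Gamma$, $d$ and $rs$ follow.

For large $C$, the set $Q=\{\psi>C\sigma\}$ has $G<0$, and hence $W=1$, on $Q\times Q$. By Claim~\ref{cl:rough}(ii), $|Q|=o(1)$. Every $x$ therefore has some $y\notin Q$ with $W(x,y)>0$, which gives $\psi(x)\ge-O(\sigma)$. Every $x$ also has some $y$ with $W(x,y)<1$, which now gives $\psi(x)\le O(\sigma)$.

Finally, $\psi/t=o(1/\sigma)$, whereas $\bar\Delta s=\Omega(1/\sigma)$. By the definition of $\psi$, we get $\Delta r=(1+o(1))\bar\Delta s$, and the formula for $r$ follows.
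\end{proof}

Put $r_A=\sigma$ and $r_B=\sigma/\sqrt2$.

\begin{claim}\label{cl:typical}
We have $M=\bigl(\frac{1+\sqrt2}{4}+o(1)\bigr)\sqrt\eps$. After possibly exchanging $A_0$ and $B_0$, there are sets $A_1\subseteq A_0$ and $B_1\subseteq B_0$ of regular vertices, each of measure $1/2-o(1)$, on which $d=1/2+(1/4+o(1))\eps$ and
$$(\Delta,r)\sim(\eps/4,r_A)\ \text{ on }A_1,\qquad (\Delta,r)\sim(\eps/2,r_B)\ \text{ on }B_1.$$
\end{claim}

\begin{proof}
By Claims~\ref{cl:blue} and \ref{cl:pointwise}, most vertices are regular and have $d=1/2+(1/4+o(1))\eps$. Let $A_1$ and $B_1$ be the sets of these vertices in $A_0$ and $B_0$. Since $d=1/2+O(\eps)$ everywhere, we have $\int d=1/2+(1/4+o(1))\eps$, and \eqref{eq:codeg} gives
\begin{equation}\label{eq:single}
\Delta\ge(1/4-o(1))\eps\quad\text{on }A_1\cup B_1.
\end{equation}

Fix $x\in A_1$ and $y\in B_1$. Put $u=W_x+W_y-1$, $v=W_x-W_y$, $k=1-|v|$ and $\kappa=\int k$. Then $|u|\le k$, $\kappa=o(1)$ and $\int u=(1/2+o(1))\eps$. Also,
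$$2\Delta(x)+2\Delta(y)=\ip{1+u}{W(1+u)}+\ip v{Wv}.$$
The first term is at least $\int d+\int u-o(\kappa)$. For the second, let $v_+$ and $v_-$ be the positive and negative parts of $v$. Since $4\ip{v_+}{Wv_-}\le\|v\|^2$,
$$\ip v{Wv}\ge\ip{1-k}{W(1-k)}-(1-\kappa)^2\ge\int d-1+\kappa-o(\kappa).$$
Adding these estimates and using $\kappa\ge\int u$, we obtain
\begin{equation}\label{eq:pair}
\Delta(x)+\Delta(y)\ge(3/4-o(1))\eps.
\end{equation}

At regular vertices, $\bar\Delta=1/4+o(1)$, so Claim~\ref{cl:pointwise} gives $\Delta r+\bar\Delta s=(1+o(1))\sqrt\Delta$. Let $p$ and $q$ be the infima of $4\Delta/\eps$ on $A_1$ and $B_1$, and assume $p\le q$. Then
$$M\ge(1-o(1))\int_{A_1\cup B_1}\sqrt\Delta\ge(1-o(1))\frac{\sqrt p+\sqrt q}{4}\sqrt\eps.$$
By \eqref{eq:single} and \eqref{eq:pair}, $p\ge1-o(1)$ and $p+q\ge3-o(1)$. On the region $1\le p\le q$, $p+q\ge3$, the function $\sqrt p+\sqrt q$ has its unique minimum at $(1,2)$. Comparing with \eqref{eq:upper2} gives the value of $M$. It also shows that $4\Delta/\eps$ is $1+o(1)$ on most of $A_1$ and $2+o(1)$ on most of $B_1$. Discard the other vertices. The values of $r$ follow from Claim~\ref{cl:pointwise}.
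\end{proof}

\subsubsection{The exact bipartition}

\begin{claim}\label{cl:compare}
Suppose that $\|W_x-W_{x'}\|=o(1)$, and put $\delta=(r(x)-r(x'))/2$. Then
$$\min\{0,\delta\}-o(\sigma)\le\psi(x)-\psi(x')\le\max\{0,\delta\}+o(\sigma).$$
\end{claim}

\begin{proof}
Every codegree lies between $0$ and $1/2+o(1)$. So for each $z$ there is $\theta_z\in[0,1]$ with
$$G(x,z)-G(x',z)=\psi(x')-\psi(x)+\theta_z\delta+o(\sigma).$$
If the first inequality fails, then $\psi(x)<\psi(x')$ and $G(x,z)>G(x',z)$ for all $z$. By \eqref{eq:edge}, $W(x,z)>0$ then forces $W(x',z)=1$. Thus $W_x\le W_{x'}$, and so $d(x)\le d(x')$, $\Delta(x)\le\Delta(x')$ and $\bar\Delta(x)\ge\bar\Delta(x')$. This gives $\psi(x)\ge\psi(x')$, a contradiction. The second inequality follows by symmetry.
\end{proof}

\begin{claim}\label{cl:all}
There is a number $\psi_0$ with $\psi=\psi_0+o(\sigma)$ on $A_1\cup B_1$. There is a partition $[0,1]=A\cup B$, with $A\supseteq A_1$ and $B\supseteq B_1$, such that $\|W_x-\one_B\|=o(1)$ for every $x\in A$ and $\|W_y-\one_A\|=o(1)$ for every $y\in B$.
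\end{claim}

\begin{proof}
By Claim~\ref{cl:compare}, $\psi$ is within $o(\sigma)$ of a constant $\psi_A$ on $A_1$, and of a constant $\psi_B$ on $B_1$. Put $T(x)=\int W(x,y)\Gamma(x,y)\,dy$. On $A_1\cup B_1$ we have $T=O(\sigma\Delta)=o(\sigma)$. So the expression in \eqref{eq:vertex} is $-\psi_B+o(\sigma)$ on $A_1$ and $-\psi_A+o(\sigma)$ on $B_1$. Hence we may take $\psi_0=\psi_A$.

Now $2\int W_x\psi=\psi_0+o(\sigma)$ for every $x$, and \eqref{eq:vertex} gives $T(x)=o(\sigma)$ for every $x$. Counting red triangles through $x$, $A_1$ and $B_1$, we also have
$$T(x)\ge\frac\sigma2\bigl(d_{A_1}(x)d_{B_1}(x)-o(1)\bigr).$$
So one of $d_{A_1}(x)$ and $d_{B_1}(x)$ is $o(1)$, and the other is $1/2+o(1)$. Put $x$ in $A$ if $d_{A_1}(x)$ is the small one, and in $B$ otherwise.
\end{proof}

\begin{claim}\label{cl:structure}
We have $W=1$ on $A\times B$ and $W=0$ on $A\times A$. Moreover, $d>1/2$ everywhere.
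\end{claim}

\begin{proof}
By Claims~\ref{cl:typical} and \ref{cl:all}, up to an error $o(\sigma)$,
\begin{equation}\label{eq:Gamma}
\Gamma(x,y)=\begin{cases}
0,& x\in A,\ y\in B,\\
\frac12(r(x)+r(y)+r_B),& x,y\in A,\\
\frac12(r(x)+r(y)+r_A),& x,y\in B.
\end{cases}
\end{equation}
Let $a(x)$ be the red degree of $x$ inside its own part, $A$ or $B$. Let $a_A$ and $a_B$ be its averages over $A_1$ and $B_1$. Since $a\ge d-|B|$ on $A$ and $a\ge d-|A|$ on $B$, we have $a_A+a_B\ge(1/2-o(1))\eps$.

Count the red triangles at $x\in A_1$ that have one or two vertices in $B$. By Claim~\ref{cl:all}, the average of $\Delta$ over $A_1$ is at least $(1-o(1))(a_A+e(B))$. If $W$ vanished on $B_1\times B_1$, then $e(B)\ge2\int_{B_1}a=(1-o(1))a_B$. The average would then be at least $(1/2-o(1))\eps$, contrary to Claim~\ref{cl:typical}. So $B_1\times B_1$ contains pairs with $W>0$, as well as pairs with $W<1$. By \eqref{eq:edge} and \eqref{eq:Gamma},
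$$2\psi_0=r_B+r_A/2+o(\sigma).$$

Claim~\ref{cl:compare} gives $\psi\ge\psi_0-r_A/2-o(\sigma)$ on $A$ and $\psi\ge\psi_0-r_B/2-o(\sigma)$ on $B$. Therefore $G\le-r_B/2+o(\sigma)<0$ on $A\times B$, and so $W=1$ there.

It follows that every $x\in A$ has
$$d(x)=|B|+a(x),\qquad \Delta(x)=(1+o(1))a(x)+e(B),\qquad\bar\Delta(x)=1/4+o(1).$$
If $x,x'\in A$ and $a(x)\ge a(x')$, the first equation gives $r(x)\ge r(x')$. The other two, with Claim~\ref{cl:pointwise}, give $r(x)\le(1+o(1))r(x')$. Hence $r\sim r_A$ on all of $A$. In the same way $r\sim r_B$ on $B$, so $d>1/2$ everywhere.

By Claim~\ref{cl:compare}, $\psi=\psi_0+o(\sigma)$ on $A$. Thus $G=(r_A-r_B)/2+o(\sigma)>0$ on $A\times A$, and so $W=0$ there.
\end{proof}

\subsection{The exact value and its ratio to the Tur\'an value}

Let $\alpha=|A|$ and $\beta=|B|$, and let $b$ be the average of $a$ over $B$. Recall that $a=o(1)$. The contribution of $A$ to $M$ depends only on $\alpha$ and $b$. For $y\in B$, let $\Delta_B(y)$ be the density of red triangles at $y$ inside $B$. Then
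\begin{align*}
\Delta(y)&=2\alpha a(y)+\Delta_B(y),\\
\bar\Delta(y)&=\beta^2-\beta b-2\beta a(y)+a(y)^2+2\int_BW(y,z)a(z)\,dz-\Delta_B(y).
\end{align*}
Since $s$ is a decreasing function of $a$ on $B$,
$$2\iint_{B^2}W(y,z)a(z)s(y)-2\int_Ba^2s=\iint_{B^2}W(y,z)\bigl(a(z)-a(y)\bigr)\bigl(s(y)-s(z)\bigr)\ge0.$$
So the contribution of $B$ to $M$ is at least $\int_Bg(a(y))\,dy+\int_B\Delta_B\,(r-s)$, where
$$g(a)=2\alpha a(2\alpha+2a)^t+(\beta^2-\beta b-2\beta a+3a^2)(2\beta-2a)^t.$$
On $[0,\beta/4]$, the first summand is strictly convex, and the second is a product of positive decreasing convex functions. Also $r>s$. Jensen's inequality now gives $M\ge2^tf_t(\alpha,b)$, and equality requires $a\equiv b$ on $B$ and $\tau(B)=0$.

Since $2^tf_t(\alpha,b)$ is attained by a coloring, equality must hold. Together with Claim~\ref{cl:typical}, this proves Theorem~\ref{thm:exact}. The Tur\'an and random colorings both give $2^{-t-2}$, so the ratio of $c(L_t)$ to this value is $(1+\sqrt2+o(1))\sqrt{\ln t/t}$.

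\section{Proof of Theorem \ref{thm:spread}}\label{sec:spread}

Put $w_i=t_i/t$ and $\rho=w_3/w_1$. Then $w_1\ge1/3$ and $2\gamma=1+\rho$. All implicit constants in this section are absolute.

\subsection{The layered coloring}

Let $m$ be the largest integer with $100^{m+2}\le1/\eps$. Put $\mu_i=100^{-i}$ for $1\le i\le m$, and $\mu_0=1/2-\sum_{i\ge1}\mu_i$. Split $[0,1]$ into halves $A$ and $B$, and split these into layers $A_0,\dots,A_m$ and $B_0,\dots,B_m$ with $|A_i|=|B_i|=\mu_i$. We want $r$ to take the value
$$r_i=\lambda\cdot100^{-i/w_1},\qquad\text{where }\lambda=m\eps^{-\gamma},$$
on layer $i$. This means degree $1/2+\delta_i$, where $\delta_i=(r_i^{1/t}-1)/2$. We have $|\delta_i|\le2\eps$ and $\eps/5\le\delta_0\le0.6\eps$.

We choose numbers $I_i$ and $J_i$, for $0\le i\le m$, such that
$$I_i-J_i=\mu_i\delta_i,\qquad I_i=I_{m-i},\qquad J_0=0,\qquad J_i=J_{m+1-i}\ \ (i\ge1).$$
To do so, visit the indices in the order $0,m,1,m-1,2,\dots$. At each index, one of $I_i$ and $J_i$ is already known, and the first equation determines the other. The value determined last is paired with itself. All values except $J_0$ differ from $\mu_0\delta_0$ by at most $\sum_{i\ge1}\mu_i|\delta_i|\le0.021\eps$, so they lie in $(0,\eps)$.

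Start from the Tur\'an coloring with parts $A$ and $B$, and make the following changes:
\begin{itemize}
\item on $A_i\times A_{m-i}$ and $B_i\times B_{m-i}$, for $0\le i\le m$, set $W=I_i/(\mu_i\mu_{m-i})$;
\item on $A_i\times B_{m+1-i}$, for $1\le i\le m$, set $W=1-J_i/(\mu_i\mu_{m+1-i})$.
\end{itemize}
These values lie in $[0,1]$, because $\mu_i\mu_j\ge\eps$ whenever $i+j\le m+1$. Layer $i$ has degree $1/2+(I_i-J_i)/\mu_i=1/2+\delta_i$, as required.

\begin{claim}\label{cl:layered}
This coloring has $M=O((\ln t)^2\eps^\gamma)$.
\end{claim}

\begin{proof}
Every red triangle has an edge inside $A$ or $B$, and such edges have total mass $O(m\eps)$. The ends of such an edge lie in layers $i$ and $m-i$. So the weight $\prod_jr(x_j)^{w_j}$ of the triangle is at most $\lambda\cdot100^{-m\rho}=O(\lambda\eps^\rho)$. Hence $R=O(m\lambda\eps^{1+\rho})=O(m^2\eps^\gamma)$.

For blue, use $s\le1/r$ and $w_j\le w_1$ to get $\int s^{w_j}\le2(m+1)\lambda^{-w_j}$. Therefore
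$$\bar R\le\prod_{j=1}^3\int s^{w_j}=O(m^3/\lambda)=O(m^2\eps^\gamma).\qedhere$$
\end{proof}

\subsection{Counting monochromatic copies}

We prove both lower bounds by contradiction. Suppose that $M=o(\eps^\theta)$ along a sequence, where $\theta=1$ or $\theta=\gamma$. Since $\tau(P)+\bar\tau(N)\le M$, Claim~\ref{cl:rough}(i) applies.

On the set $S=\{\max(r,s)\le\eps^{-\theta}\}$, both $r$ and $s$ are at least $\eps^\theta/2$. Goodman's theorem \cite{Goodman} states that $\tau(S)+\bar\tau(S)\ge|S|^3/4$, so $|S|=o(1)$. Consequently, most vertices have $|d-1/2|\ge\eps/5$, and
$$P^+=\{r>\eps^{-\theta}\}\quad\text{satisfies}\quad|P\setminus P^+|=o(1).$$

\begin{claim}\label{cl:general}
Every coloring has $M=\Omega(\eps)$.
\end{claim}

\begin{proof}
Take $\theta=1$. By \eqref{eq:identity}, $\partial(P)+\bar\partial(N)\ge\eps/6$. By \eqref{eq:goodman}, $\partial(P)\le2M=o(\eps)$. So $\bar\partial(N)\ge\eps/7$, and \eqref{eq:goodman} in blue gives $|N|\le7M/\eps=o(1)$. Hence $|P^+|=1-o(1)$.

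Let $N'=\{r<\sqrt\eps\}\subseteq N$, and let $P'$ be its complement. On $P'$ we have $d\ge1/2-\eps$, so \eqref{eq:identity} gives
$$\partial(P')+\bar\partial(N')\ge\eps/6-2\eps|N|\ge\eps/7.$$
On $N'$ we have $s\ge\eps^{-1/2}/2$. Thus $\bar\tau(N')=o(\eps^{3/2})$ and $\bar\partial(N')\le o(\eps)$. It follows that $\partial(P')\ge\eps/8$ and $\tau(P')\ge\eps/9$.

Let $\Lambda$ be the density of red triangles in $P^+\times P'\times P'$, and put $X=P'\setminus P^+$. Then $\tau(P')\le3\Lambda+\tau(X)$. To bound $\tau(X)$, we use a standard inequality for codegrees (compare \cite{Lo}). For $a,b,c\in[0,1]$ we have $ab+bc+ca\ge a+b+c-1$. So the three red codegrees of any three vertices of $P'$ sum to at least $1/2-3\eps$, and one of them is at least $1/7$.

Let $\mu$ be the mass of red edges in $P'$ with codegree at least $1/7$. Then $\Lambda\ge\mu/8$ and $\tau(X)\le3\mu|X|=o(\Lambda)$. Hence $\Lambda=\Omega(\eps)$. Since $w_1\ge1/3$,
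$$R\ge\Lambda\,\eps^{-w_1}\eps^{(1-w_1)/2}\ge\Lambda=\Omega(\eps),$$
a contradiction.
\end{proof}

\begin{claim}\label{cl:sharp}
If $\rho\le3/5$, then every coloring has $M=\Omega(\eps^\gamma)$.
\end{claim}

\begin{proof}
Take $\theta=\gamma$. We first show that $\bar\Delta(z)>10^{-7}$ whenever $d(z)\le1/2$. Suppose not, and put $f=\bar W_z$. A triple is either red or contains a blue pair, so
$$\Bigl(\int_Pf\Bigr)^3\le\tau(P)+3\bar\Delta(z).$$
This gives $\int_Pf\le0.007$ and $\int_Nf\ge0.493$. As $|N|\le1/2$, we have $\int_N(1-f)\le0.007$, and so $\bar e(N)\le\bar\Delta(z)+0.014$. Then $\bar\partial(N)<-0.1$, contrary to Claim~\ref{cl:rough}(i).

Choose $\lambda$ with $|\{r\ge\lambda\}|\ge10^{-8}\ge|\{r>\lambda\}|$, and write $\lambda=\nu\eps^{-\gamma}$. Since $|P^+|\ge1/2-o(1)$, we have $\nu\ge1$. Since $\|d-1/2\|=o(1)$, we have $\ln\lambda=o(t)$. Therefore
$$D:=\exp\bigl((\ln\lambda)^2/t\bigr)\le2\nu^{o(1)}.$$
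By \eqref{eq:rs}, $s\ge1/(\lambda D^5)$ on $\{r\le\lambda\}$. Define $\kappa\ge1$ and $Z$ by
$$\kappa^{w_1}=\eps^{\gamma-1}(\lambda D^5)^{1-w_1},\qquad Z=\{s\ge\kappa\}.$$
Every $z\in Z$ has $d(z)\le1/2$. So it lies in blue triangles of density $\Omega(1)$ whose other two vertices satisfy $r\le\lambda$. Giving $z$ the exponent $w_1$, we get $\bar R=\Omega(|Z|\eps^{\gamma-1})$. Hence $|Z|=o(\eps)$. Since $\ln\kappa=O(\ln\lambda)$, \eqref{eq:rs} gives $r\ge\kappa^{-1}D^{-O(1)}$ outside $Z$.

By \eqref{eq:goodman} and Claim~\ref{cl:rough}(i), most vertices of $P$ have $d_P\ge1/5$. So the red edges $xy$ with $r(x)\ge\lambda$ and $y\in P^+$ have mass $\Omega(1)$. By \eqref{eq:codeg}, the ends of each such edge have common red neighbors of mass at least $\eps/3$ outside $Z$. Therefore
$$R=\Omega\bigl(\eps\,\lambda^{w_1}\eps^{-\gamma w_2}\kappa^{-w_3}D^{-O(1)}\bigr)=\Omega\bigl(\eps^\gamma\,\nu^{\,w_1-\rho(1-w_1)}D^{-O(1)}\bigr).$$
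Here the exponent of $\eps$ is $1+\rho-\gamma(w_1+w_2+\rho w_1)=\gamma$. Since $1-w_1\le1.6w_1$, the exponent of $\nu$ is at least $0.04w_1\ge1/75$. This absorbs the power of $D$. So $R=\Omega(\eps^\gamma)$, a contradiction.
\end{proof}

\subsection{Asymptotic ratio to the Tur\'an value}

Claims~\ref{cl:layered}, \ref{cl:general} and \ref{cl:sharp} prove Theorem~\ref{thm:spread}. The ratio of $c(H)$ to the Tur\'an value $2^{-t-2}$ is therefore $t^{-\gamma+o(1)}$ when $t_3\le\frac35t_1$, and also when $t_3=(1-o(1))t_1$. For the starburst it lies between constant multiples of $\ln t/t$ and $(\ln t)^3/t$.

\section{Concluding Remarks}\label{sec:remarks}

In Theorem~\ref{thm:FW}, the value of $c(H)$ does not depend on where the pendant edges are attached. For the triangle it does, and every exponent in $[1/2,4/5]\cup\{1\}$ occurs. A small set of vertices can be given low red degree, and the exponent $w_1$ limits how low this can be before blue copies dominate. A red triangle through such a vertex is then discounted, but only with the exponent $w_3$. This is why the ratio $t_3/t_1$ appears.

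Our bounds do not match when $t_3/t_1$ tends to a limit strictly between $3/5$ and $1$. We do not know whether the exponent is still $\gamma$ in that range, nor the correct power of $\ln t$ for starbursts. For other 3-chromatic graphs $F$ with a critical edge, the leading constant in Theorem~\ref{thm:order} and the effect of spreading the pendant edges remain open. It would also be interesting to know how large $t$ must be in Theorem~\ref{thm:exact}.

\end{document}
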